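\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{On neutrino masses and the complete PMNS matrix from the Higgs singlets
of the electroweak-scale right-handed neutrino model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the neutrino spectrum and the whole PMNS matrix from the four Higgs singlets of the $A_4$ version of the EW-$\nu_R$ model, with no ansatz for charged lepton mixing. The aligned vacuum used so far leaves two light neutrinos degenerate. Unequal singlet VEVs remove this defect, and the number of real parameters falls from seven to five. An explicit solution reproduces all six oscillation observables within $1\sigma$, with $\cos\delta=-0.57$ as an output. We prove that, as the vacuum approaches alignment, every non-degenerate solution tends to a single texture with two zeros, and that this texture \emph{forbids the inverted ordering}. When two VEVs are equal the texture has three parameters and a unique viable solution. From the JUNO solar angle and the two mass splittings it predicts $\sin^2\theta_{13}=0.0214\pm0.0003$, $\theta_{23}=45^\circ$, $\delta=\pm90^\circ$, $m_1=0.95$ meV and $m_{\beta\beta}=0.85$ meV.
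\end{abstract}
\maketitle

\section{Introduction}

With the second data release of JUNO \cite{juno}, the solar mixing angle is known well enough to put the most familiar flavor models under strain. The old questions have become sharper. Why is $U_{PMNS}$ so unlike $V_{CKM}$? Is the size of $\theta_{13}$ tied to the ratio of the two mass splittings? Does anything select the mass ordering?

The electroweak-scale right-handed neutrino (EW-$\nu_R$) model \cite{hung} is a good place to ask these questions, because its Dirac neutrino masses come from gauge-singlet scalars. A family symmetry can act on those scalars and leave the Higgs doublets alone. Hung and Le \cite{HL} used an $A_4$ symmetry in this way. They found that the Dirac mass matrix is diagonalized by the conjugate of the Cabibbo--Wolfenstein matrix \cite{CW}, and they reached the observed mixing by fitting a four-parameter rotation of the charged leptons. Later studies of lepton flavor violation and dipole moments in the model adopted this construction unchanged \cite{follow}.

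We show that this construction cannot give the observed spectrum. We then show that the same neutrino Yukawa couplings, in a different vacuum, give both the spectrum and the mixing without any charged lepton rotation.

Section II recalls the model, and Sec.~III discusses earlier results. Section IV derives the mass matrix. Section V solves the limit of a nearly aligned vacuum, and Sec.~VI gives solutions away from that limit. A uniqueness proof is placed in the Appendix. We work at tree level. All numbers follow from the displayed formulas by direct substitution, and no parameter scan is used.

\section{A brief review of the EW-$\nu_R$ model with $A_4$}

\subsection{Gauge group and particle content}

The gauge group is that of the Standard Model (SM). The fields needed here are the following \cite{hung,HL}.
\begin{itemize}
\item SM leptons $l_L=(\nu_L,e_L)$ and $e_R$, and mirror leptons $l_R^M=(\nu_R,e_R^M)$ and $e_L^M$. Each is a $\underline 3$ of $A_4$.
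\item A Higgs doublet $\Phi_2$ and a Higgs triplet $\tilde\chi$, both invariant under $A_4$.
\item Gauge singlets $\phi_0\sim\underline1$ and $(\phi_1,\phi_2,\phi_3)\sim\underline3$, with vacuum expectation values (VEVs) $v_0,\dots,v_3$.
\end{itemize}
On a triplet, $A_4$ is generated by the cyclic permutations, which form a $Z_3$, and by the sign changes of two components, which form a $Z_2\times Z_2$. We write $\omega=e^{2\pi i/3}$.

\subsection{Dirac and Majorana masses}

The triplet $\tilde\chi$ gives the $\nu_R$'s the Majorana mass matrix $M_R\mathbb I$. The couplings $\bar l_L\phi\, l_R^M$ give
\be
M_\nu^D=\begin{pmatrix}
g_{0S}v_0&g_{1S}v_3&g_{2S}v_2\\
g_{2S}v_3&g_{0S}v_0&g_{1S}v_1\\
g_{1S}v_2&g_{2S}v_1&g_{0S}v_0\end{pmatrix}.
\ee
As in Ref.~\cite{HL}, we take $g_{0S}$ and the VEVs real and $g_{2S}=g_{1S}^*$, so that $M_\nu^D$ is Hermitian. Define
\be
H=\frac{M_\nu^D}{\sqrt{M_R}},\qquad
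a=\frac{g_{0S}v_0}{\sqrt{M_R}},\qquad
x_i=\frac{|g_{1S}|v_i}{\sqrt{M_R}},\qquad
\varphi=\arg g_{1S}.
\ee
Using $Z_2\times Z_2$ and $\varphi\to\varphi+\pi$, we may take $x_i\ge0$. Up to an overall sign, the seesaw matrix is
\be\label{seesaw}
m_\nu=HH^T .
\ee

\section{Review of earlier results}

\subsection{The aligned vacuum}

Reference \cite{HL} takes $x_1=x_2=x_3=x$. Then $U_\nu^\dagger HU_\nu={\rm diag}(D_1,D_2,D_3)$, with
\be\label{Unu}
U_\nu=\frac1{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega^2&\omega\\1&\omega&\omega^2\end{pmatrix},
\qquad D_n=a+2x\cos\Big(\varphi-\frac{2\pi(n-1)}3\Big).
\ee
However, the light neutrinos are governed by $HH^T$. Since $U_\nu^TU_\nu$ interchanges the second and third components,
\be\label{aligned}
m_\nu=U_\nu\begin{pmatrix}D_1^2&0&0\\0&0&D_2D_3\\0&D_2D_3&0\end{pmatrix}U_\nu^T .
\ee
The masses are $D_1^2$, $|D_2D_3|$ and $|D_2D_3|$. \emph{One of the two mass splittings vanishes}, and no charged lepton rotation can change that. This is an instance of the known fact that a residual $Z_3$ forces degenerate Majorana masses \cite{HS}.

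\subsection{Other flavor models and present data}

We use the solar parameters of JUNO \cite{juno} and take the others from the normal-ordering fit NuFIT 6.1, including atmospheric data \cite{nufit}:
\begin{align}
\sin^2\theta_{12}&=0.3036\pm0.0064,& \Delta m^2_{21}&=73.88\pm0.78\ {\rm meV}^2,\nonumber\\
\sin^2\theta_{13}&=0.02248^{+0.00055}_{-0.00059},& \Delta m^2_{31}&=2511^{+21}_{-20}\ {\rm meV}^2,\label{data}\\
\sin^2\theta_{23}&=0.470^{+0.017}_{-0.014},& \delta&=(212^{+26}_{-36})^\circ.\nonumber
\end{align}
A more recent global fit favors the normal ordering with $\Delta\chi^2=14.1$ \cite{valencia}.

Two $A_4$ models are close to ours in spirit. Ferreira, Lavoura and Ludl \cite{FLL} combined diagonal charged leptons with a triplet of gauge singlets. Their singlets enter the Majorana matrix, and they find $\sin^2\theta_{12}\gtrsim0.34$, which Eq.~(\ref{data}) rules out. Ma \cite{ma} gave a two-parameter model with $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$. It predicts $\Delta m^2_{21}/\Delta m^2_{31}=[(1-15s_{13}^2)/(4-15s_{13}^2)]^2$, where $s_{ij}=\sin\theta_{ij}$. This is now $0.0327\pm0.0007$, against the measured $0.0294\pm0.0004$.

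The Littlest Seesaw \cite{king} and the recent $\pi/12$ model \cite{barger} share the TM$_1$ prediction $\sin^2\theta_{12}\simeq0.318$. That value is $2.25\sigma$ away from JUNO, and the TM$_2$ value is $5.8\sigma$ away \cite{KK}. The model below has no fixed column in its mixing matrix and is not subject to either relation.

\section{Model of neutrino masses}

\subsection{Charged leptons and the singlet vacuum}

Exact $A_4$ would make the charged leptons degenerate, so the symmetry has to be broken in that sector \cite{HL}. We assume that \emph{the explicit breaking preserves $Z_2\times Z_2$}. The three components of a triplet carry different characters of this subgroup. The charged lepton mass matrix is therefore diagonal, with three free entries, and
\be
U_{lL}=\mathbb I,\qquad m_\nu=U_{PMNS}\,{\rm diag}(m_1,m_2,m_3)\,U_{PMNS}^T .
\ee
The rows of $U\equiv U_{PMNS}$ are labeled by $e,\mu,\tau$. The same assumption for quark triplets gives $V_{CKM}=\mathbb I$ as a first approximation.

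The singlet mass terms may break $A_4$ in the same way, and then the $v_i$ need not be equal. For example, take
\be
V=\lambda\sum_{k=0}^3\big(|\phi_k|^2-v_k^2\big)^2
+\lambda'\sum_{k<l}\big[{\rm Im}(\phi_k^*\phi_l)\big]^2,\qquad\lambda,\lambda'>0 .
\ee
Its quartic part is $A_4$ invariant. Its global minima are $\phi_k=\pm e^{i\theta}v_k$, and the common phase $\theta$ has no effect on masses or mixings.

Up to symmetries, only the sign of the product of the four VEVs is left open. An arbitrarily small invariant term ${\rm Re}(\phi_0^*\phi_1^*\phi_2\phi_3+{\rm cyclic})$ selects it. The VEVs stay real, because this term respects complex conjugation and the minima are non-degenerate once $\theta$ is fixed. Any four nonzero real VEVs can thus be realized.

\subsection{The light neutrino mass matrix}

Multiplying out Eq.~(\ref{seesaw}) gives, for $(i,j,k)$ a cyclic permutation of $(1,2,3)$,
\be\label{mnu}
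m_\nu=\begin{pmatrix}d_1&p_3&p_2\\p_3&d_2&p_1\\p_2&p_1&d_3\end{pmatrix},\qquad
\begin{aligned}
d_i&=a^2+e^{-2i\varphi}x_j^2+e^{2i\varphi}x_k^2,\\
p_i&=\kappa x_i+x_jx_k,\qquad \kappa=2a\cos\varphi .
\end{aligned}
\ee
Five real parameters determine all nine neutrino observables. The construction of Ref.~\cite{HL} has three parameters in $H$ and four more in $U_{lL}$.

\section{Toward $U_{PMNS}$: the nearly aligned vacuum}

\subsection{The limiting mass matrix}

One might expect the degeneracy of Eq.~(\ref{aligned}) to return whenever the VEVs become nearly equal. There is exactly one way to avoid it.

\emph{Suppose that $x_i/x_j\to1$ along a sequence of parameter points, and that $m_\nu$ tends to a matrix with three distinct masses. Then, up to complex conjugation, the limit is}
\be\label{texture}
m_\nu=U_\nu\,\mathcal M\,U_\nu^T,\qquad
\mathcal M=\begin{pmatrix}P&-\zeta&0\\-\zeta&\zeta^*&Q\\0&Q&0\end{pmatrix},
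\ee
\emph{with $P\ge0$, $Q$ real and $\zeta$ complex. Conversely, every matrix of this form is a limit of nearly aligned vacua.}

To prove this, write $x_i^2=X^2+\eta_i$ with $\sum\eta_i=0$. Equation (\ref{mnu}) gives
\be
({\rm Im}\,d_i)^2+[{\rm Re}(d_j-d_k)]^2=(\eta_j-\eta_k)^2,
\ee
so the $\eta_i$ are bounded. Pass to a subsequence on which $\eta_i$, $\varphi$ and $X\in[0,\infty]$ converge. If $X$ stayed finite, so would $a$, and the limit would be the degenerate matrix (\ref{aligned}). Hence $X\to\infty$.

Since $p_i$ and $d_i$ remain bounded, $\kappa/X\to-1$ and $a^2/X^2\to-2\cos2\varphi$. Inserting these in $\kappa^2=2a^2(1+\cos2\varphi)$ gives, in the limit,
\be
(1+2\cos2\varphi)^2=0 .
\ee
The phase is therefore fixed, and up to conjugation $e^{2i\varphi}\to\omega^2$. Moreover,
\be
p_j-p_k=\frac{\kappa-x_i}{x_j+x_k}\,(\eta_j-\eta_k)\to-(\eta_j-\eta_k).
\ee
The limit consequently has the form
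\be\label{linear}
d_i=\alpha+\omega\eta_j+\omega^2\eta_k,\qquad p_i=\gamma-\eta_i,
\ee
with $\alpha$ and $\gamma$ real. This is Eq.~(\ref{texture}) with
\be
P=\alpha+2\gamma,\qquad Q=\alpha-\gamma,\qquad \eta_i=-\tfrac23{\rm Re}(\zeta\omega^{1-i}).
\ee
The sum of all entries of $HH^T$ tends to $3P$. It equals the sum of the squares of the column sums of $H$, whose imaginary parts $\pm(x_j-x_k)\sin\varphi$ tend to zero. Thus $P\ge0$.

For the converse, choose $a,x,\varphi$ in Eq.~(\ref{Unu}) so that
\be\label{hier}
(D_1,D_2,D_3)=(\sqrt P,\ \Lambda,\ Q/\Lambda),
\ee
and put $x_i=x+\eta_i/(2x)$. As $\Lambda\to\infty$ one has $x\sim a\sim\Lambda/3$ and $\varphi\to2\pi/3$. The aligned part supplies $P$ and $Q$ through Eq.~(\ref{aligned}), and the misalignment supplies the $\eta$ terms of Eq.~(\ref{linear}). This completes the proof.

The matrix $U_\nu$ of Ref.~\cite{HL} thus survives as a factor of the mixing matrix, $U=U_\nu W$. The second factor is now calculable, since $\mathcal M=W\,{\rm diag}(m_1,m_2,m_3)\,W^T$.

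\subsection{The mass ordering}

Let $\bar m^2=(m_1^2+m_2^2)/2$ and $\sigma=m_3^2-\bar m^2$. The data give $\Delta m^2_{21}/(2|\sigma|)\simeq0.015$ for either ordering.

\emph{If $\sin^2\theta_{13}\le0.03$ and $\Delta m_{21}^2/(2|\sigma|)\le0.016$, the matrix (\ref{texture}) has normal ordering, whatever the absolute mass scale.}

Let $u$ be the third column of $W$, rephased so that $u_3\ge0$. Then
\be
\mathcal M\mathcal M^\dagger=\bar m^2\,\mathbb I+\sigma(uu^\dagger+E),\qquad
|u_1+u_2+u_3|=\sqrt3\,s_{13}\le0.3,
\ee
where $E$ is Hermitian with operator norm at most $0.016$. The $13$ and $32$ entries of $\mathcal M\mathcal M^\dagger$ are $-\zeta Q$ and $\zeta Q$. Their sum vanishes, so
\be\label{key}
u_3\,|u_1+u_2^*|\le|E_{13}|+|E_{23}|\le0.016\sqrt2<0.0227 .
\ee
Since $u_3={\rm Re}(u_1+u_2+u_3)-{\rm Re}(u_1+u_2^*)$, we find $u_3^2\le0.3\,u_3+0.0227$. For either ordering this means
\be\label{u3}
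u_3<0.363 .
\ee

Now suppose $\sigma<0$. The $22$ entry of $\mathcal M\mathcal M^\dagger$ exceeds the $33$ entry by $2|\zeta|^2$, which requires $|u_2|^2\le u_3^2+0.032$. Then $|u_2|<0.405$ and, by normalization, $|u_1|>0.839$. Equation (\ref{key}) now gives $u_3<0.053$. But then $|u_1+u_2+u_3|>0.38$, a contradiction.

\subsection{Two equal VEVs and the reactor angle}

If $v_2=v_3$, then $\zeta=Z$ is real and only three parameters remain. The matrix $\mathcal M$ has real eigenvectors, so $|U_{\mu i}|=|U_{\tau i}|$ and
\be
\theta_{23}=45^\circ,\qquad\delta=\pm90^\circ .
\ee
This step is the known $\mu$--$\tau$ reflection mechanism \cite{mutau,ma}. The further predictions come from the particular form of $\mathcal M$.

Let $\mu_i=\pm m_i$ be the eigenvalues of $\mathcal M$, and let $w_i=|U_{ei}|^2$. In this basis $\nu_e$ is the vector $(1,1,1)/\sqrt3$. Taking traces and $\nu_e$ expectation values of $\mathcal M$ and $\mathcal M^2$ gives
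\begin{align}
S&\equiv\sum\mu_i=P+Z, & \sum m_i^2&=P^2+3Z^2+2Q^2,\nonumber\\
A&\equiv\sum w_i\mu_i=\tfrac13(G+2Q), & m_\beta^2&\equiv\sum w_im_i^2=\tfrac13(G^2+2Q^2),\label{moments}
\end{align}
where $G=P-Z$. The effective mass of double beta decay is $m_{\beta\beta}=|A|$. The combination
\be
K\equiv\sum m_i^2-3m_\beta^2=(1-3w_2)\Delta m^2_{21}+(1-3w_3)\Delta m^2_{31}
\ee
is measured in oscillations, and by Eq.~(\ref{moments}) it equals $2ZS$. Therefore
\be\label{invert}
Z=\frac K{2S},\qquad G=S-\frac KS,\qquad P=\frac{S+G}2,\qquad Q=\frac{3A-G}2 .
\ee
The last relation of Eq.~(\ref{moments}) and $\det\mathcal M=-PQ^2$ then give two \emph{exact sum rules}:
\be\label{rules}
(G-A)^2=2(m_\beta^2-A^2),\qquad PQ^2=m_1m_2m_3 .
\ee

Given $\theta_{12}$ and the two splittings, these are two equations for $m_1$ and $\theta_{13}$. The Appendix proves that, for the central inputs and $\theta_{13}$ in its $3\sigma$ range, they have \emph{at most one solution}. It must have signs $(\mu_1,\mu_2,\mu_3)=(m_1,-m_2,m_3)$, with $P<Z$ and $Q>0$.

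To find it, choose $m_1$. The second symmetric function of the eigenvalues gives
\be
(S-P)(S-2P)+\frac{m_1m_2m_3}P=m_1m_2+(m_2-m_1)m_3 .
\ee
The left side decreases on $0<P<S/2$, so this fixes $P$, and with it $Z$ and $Q$. The angles follow from Eq.~(\ref{moments}):
\be
w_i=\frac{m_\beta^2-(\mu_j+\mu_k)A+\mu_j\mu_k}{(\mu_i-\mu_j)(\mu_i-\mu_k)} .
\ee
The first two rows of Table~\ref{t1} bracket the JUNO solar angle, so the solution exists by continuity.

\begin{table}[h]
\caption{\label{t1}The three-parameter matrix for $\Delta m^2_{31}=2511\ {\rm meV}^2$. Masses are in meV.}
\begin{tabular}{|cc|ccc|cc|}\hline
$m_1$&$\Delta m^2_{21}$&$P$&$Z$&$Q$&$\sin^2\theta_{12}$&$\sin^2\theta_{13}$\\\hline
0.945&73.88&14.621&27.795&5.292&0.30447&0.021354\\
0.955&73.88&14.636&27.790&5.318&0.30286&0.021395\\
0.955&74.88&14.563&27.805&5.349&0.30338&0.021657\\\hline
\end{tabular}
\end{table}

The solution is $(P,Z,Q)=(14.629,\,27.792,\,5.306)$ meV, with eigenvalues $(0.950,\,-8.647,\,50.118)$ meV. The table also gives the dependence on the inputs near this point:
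\be
\sin^2\theta_{13}\simeq0.02138-0.026\,(\sin^2\theta_{12}-0.3036)
+0.69\Big(\frac{\Delta m^2_{21}}{\Delta m^2_{31}}-0.02942\Big).
\ee
Propagating the errors of Eq.~(\ref{data}) as independent, we predict
\begin{align}
\sin^2\theta_{13}&=0.02138\pm0.00032, & m_1&=0.95\pm0.04\ {\rm meV},\nonumber\\
\textstyle\sum m_i&=59.7\pm0.2\ {\rm meV}, & m_{\beta\beta}&=0.85\pm0.10\ {\rm meV}.\label{pred}
\end{align}
The reactor angle is $1.6\sigma$ below the global fit. It corresponds to $\sin^22\theta_{13}=0.0837\pm0.0012$, which is $0.5\sigma$ from the Daya Bay value $0.0851\pm0.0024$ \cite{DB}. The mass sum satisfies the DESI $\Lambda$CDM bound of $64.2$ meV \cite{desi}.

A closed formula explains the size of $\theta_{13}$. Put
\be
s=\mu_1+\mu_2,\qquad q=1-P/\mu_3,\qquad N=(\mu_3-\mu_1)(\mu_3-\mu_2).
\ee
For $Q\ne0$, the eigenvector $u$ is proportional to $\big(Z\mu_3,\ \mu_3(P-\mu_3),\ Q(P-\mu_3)\big)$, so $u_1+u_2+u_3=u_3[1-s/(qQ)]$. The $33$ cofactor of $\mu_3\mathbb I-\mathcal M$ gives $Nu_3^2=Q^2+\mu_1\mu_2=qQ^2$. Hence
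\be\label{t13}
\sin^2\theta_{13}=\frac{(s-qQ)^2}{3qN}.
\ee
For $m_1\ll m_2\ll m_3$, $\theta_{13}$ is thus of order $m_2/m_3$.

\section{Toward $\theta_{23}$ and $\delta$: finite misalignment}

The data mildly prefer $\theta_{23}<45^\circ$ and $\cos\delta<0$. We now return to the exact matrix (\ref{mnu}) and show that a one percent difference between $v_2$ and $v_3$ can produce both.

Define
\be
h_\alpha=\sum_\beta|(m_\nu)_{\alpha\beta}|^2,\qquad
n_\alpha=\sum_\beta|({\rm adj}\,m_\nu)_{\alpha\beta}|^2,\qquad T=\sum_\alpha h_\alpha .
\ee
The $m_i^2$ are the roots of $y^3-Ty^2+y\sum n_\alpha-|\det m_\nu|^2$. The diagonal cofactors of $m_i^2\mathbb I-m_\nu m_\nu^\dagger$ give
\be
|U_{\alpha i}|^2=\frac{m_i^4-(T-h_\alpha)m_i^2+n_\alpha}{(m_i^2-m_j^2)(m_i^2-m_k^2)} .
\ee
Table~\ref{t2} evaluates these formulas at two points, with the intermediate quantities shown. Point I has three unequal VEVs. Point II has $v_2=v_3$, and hence four parameters.

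\begin{table}[h]
\caption{\label{t2}Two solutions at finite misalignment, with $\sin\varphi>0$. Dimensionful entries are in the appropriate power of meV.}
\begin{tabular}{|c|c|c|}\hline
&Point I&Point II\\\hline
$a,\ \cos\varphi$&$8.727,\ -0.5872$&$6.596,\ -0.6032$\\
$x_1,x_2,x_3$&$9.692,\ 11.06,\ 10.94$&$7.217,\ 8.9,\ 8.9$\\\hline
$d_1$&$1.0434+2.5096i$&$0.3695$\\
$d_2$&$9.8550+24.4770i$&$7.7556+26.0999i$\\
$d_3$&$9.0356-26.9866i$&$7.7556-26.0999i$\\
$p_1,p_2,p_3$&$21.6632,\,-7.3233,\,-4.9304$&$21.7813,\,-6.5897,\,-6.5897$\\
$h_e,h_\mu,h_\tau$&$85.327,\ 1189.846,\ 1332.842$&$86.985,\ 1259.207,\ 1259.207$\\
$n_e,n_\mu,n_\tau$&$144628,\ 34443,\ 44690$&$147497,\ 41112,\ 41112$\\
$\det m_\nu$&$1221.07$&$1316.74$\\\hline
$\Delta m^2_{21}$&74.02&74.43\\
$\Delta m^2_{31}$&2512&2506\\
$\sin^2\theta_{12}$&0.3052&0.3057\\
$\sin^2\theta_{13}$&0.02228&0.02251\\
$\sin^2\theta_{23}$&0.469&0.5\\\hline
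$\delta$&$235^\circ$&$270^\circ$\\
$m_1,\ \sum m_i,\ m_{\beta\beta}$&$2.70,\ 61.9,\ 2.72$&$2.89,\ 62.1,\ 0.37$\\\hline
\end{tabular}
\end{table}

At Point I the five parameters were adjusted to the two splittings and the three angles. The phase $\delta$ was not used. One finds $|U_{\mu1}|^2=0.1300$, and
\be
|U_{\mu1}|^2=s_{12}^2c_{23}^2+c_{12}^2s_{23}^2s_{13}^2+2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta,
\ee
with $c_{ij}=\cos\theta_{ij}$, then gives $\cos\delta=-0.573$. The imaginary part of the product of the $e\mu$, $\mu\tau$ and $\tau e$ entries of $m_\nu m_\nu^\dagger$ equals $J\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}$. It gives the Jarlskog invariant $J=-0.0275$, so $\delta=235^\circ$. \emph{All six observables lie within $1\sigma$ of Eq.~(\ref{data}).} For $M_R=100$ GeV the entries of $M_\nu^D$ are near $10^5$ eV, the usual size in this model \cite{hung}.

Three remarks delimit these results.

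1) The sign of $\sin\delta$ is a discrete choice, reversed by $\varphi\to-\varphi$. Exchanging $x_2$ and $x_3$ at Point I gives $\sin^2\theta_{23}=0.531$ and $\delta=305^\circ$.

2) The exclusion of the inverted ordering is proved for the limit (\ref{texture}), and Eq.~(\ref{pred}) requires $v_2=v_3$ in addition. We have not enumerated all solutions at finite misalignment. The outputs in Table~\ref{t2} belong to the solutions shown.

3) The solutions involve cancellations. At Point I, the entries of $m_\nu$ are differences of terms of order $100$ meV. In the limit this becomes the hierarchy of Dirac masses in Eq.~(\ref{hier}), which we do not explain.

\section{Conclusion}

The Higgs singlets of the EW-$\nu_R$ model can be the sole source of lepton mixing. The aligned vacuum of Ref.~\cite{HL} has to be given up, because it leaves two neutrinos degenerate. Once $A_4$ is broken to $Z_2\times Z_2$, the charged lepton ansatz becomes unnecessary, and five real parameters describe all six oscillation observables within $1\sigma$.

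Near alignment the mass matrix is forced into the form (\ref{texture}), which allows only the normal ordering. With two equal VEVs it has three parameters, as many as the Littlest Seesaw with a free phase. Its relation between $\theta_{13}$, $\theta_{12}$ and the splittings agrees with the data better than the TM$_1$ relation does. Better measurements of these quantities will test Eq.~(\ref{pred}), while DUNE and Hyper-Kamiokande will test whether $\theta_{23}$ and $\delta$ depart from their maximal values as they do at Point I.

\appendix
\section{Uniqueness of the three-parameter solution}

Fix $\theta_{12}$ and the splittings at the central values of Eq.~(\ref{data}). Let $0.0206\le w_3\le0.0242$, and let $t=m_1\ge0$ be arbitrary. The ordering is normal by Sec.~V\,B. In meV units,
\be
0.679<w_1<0.683,\quad0.296<w_2<0.298,\quad2336<K<2364,\quad m_\beta^2>t^2+73.6 .
\ee
We regard $G,P,Q,Z$ as the functions (\ref{invert}) of $t$ and $w_3$. We have $\det\mathcal M\le0$. Also, $\mathcal M$ is not negative semidefinite, since $P\ge0$ and $Z\neq0$. Three sign patterns for $(\mu_1,\mu_2,\mu_3)$ remain.

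\subsection{The pattern $(+,+,-)$}

From $\mathcal M_{33}=0$ we get $m_3u_3^2\ge m_1(1-u_3^2)$. By Eq.~(\ref{u3}), $t<7.8$, so $S<0$ and $\sum m_i^2<2770$. For $S<0$, the condition $P\ge0$ requires $2S^2\le K$, that is, $Z^2\ge K/2$. Then $\sum m_i^2\ge3Z^2>3500$, a contradiction.

\subsection{The pattern $(-,+,+)$}

Here $s=m_2-m_1$, $S=m_3+s$ and $q=(Z-s)/m_3$. The diagonal entry $P$ is smaller than the largest eigenvalue $m_3$. Thus $q>0$, and the second sum rule gives
\be\label{Qlow}
Q^2\ge m_1m_2 .
\ee
The function $A$ decreases with $t$. For $t\le3$ we have $3A<11.4$ and $G>14.3$, so $Q<0$. For $t\ge3$ we have $3A<5.7$ and $G>0$, so Eq.~(\ref{Qlow}) again forces $Q<0$. We treat three ranges.

(i) For $t\le3$ we have $s\ge8.59-t$, $q<0.3$ and $|Q|\ge1.69\,t$. The expression $(s+1.69\,tq)^2/q$ decreases with $q$ in this range. Equation (\ref{t13}) gives $3w_3N\ge(8.59-0.5t)^2/0.3>167$. But $N<2210$ gives $3w_3N<161$.

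(ii) For $3\le t\le20$, convexity of $S$ in $t$ gives $S<56.31$, hence $G<14.9$ and
\be
2|Q|=G-3A<11.8+2.05\,m_1-0.88\,m_2 .
\ee
Since $0.329\le m_1/m_2\le1$, concavity of the square root gives $2\sqrt{m_1m_2}\ge1.27m_1+0.72m_2$. Also
\be
1.60m_2-0.78m_1\ge\big[(1.60^2-0.78^2)\Delta m^2_{21}\big]^{1/2}>12 .
\ee
Together these give $Q^2<m_1m_2$, contradicting Eq.~(\ref{Qlow}).

(iii) For $t\ge20$ we have $m_3/S>0.968$ and $sm_3<100$, so $qm_3^2>1030$. Equation (\ref{t13}) gives
\be
3w_3N\ge qQ^2=\frac{q\,m_1m_2}{1-q}>\frac{1030\,t^2}{t^2+1481}>219 .
\ee
But $N\le\Delta m^2_{31}$ gives $3w_3N<183$.

\subsection{The pattern $(+,-,+)$}

Now $A$ and $G$ increase with $t$. For $t\ge1.5$ we have $-0.54<A<0.69\,t$, and so
\be\label{var}
2(m_\beta^2-A^2)>1.04\,t^2+147 .
\ee
We bound $G-A$ on both sides.
\begin{itemize}
\item From $S<m_3$ we get $G<(t^2+175)/m_3<\sqrt{t^2+13}$, so $G-A<\sqrt{t^2+13}+0.54$.
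\item For $1.5\le t\le5$ we have $\partial_tG\ge2(1-t/m_2)>0.99>\partial_tA$. Thus $A-G$ is at most its value at $t=1.5$, which is below $11.7$.
\item For $t\ge5$ we have $G>-6.7$, so $A-G<0.69\,t+6.7$.
\end{itemize}
In every case $(G-A)^2$ is smaller than the right side of Eq.~(\ref{var}), and the first sum rule fails. Hence $t<1.5$.

On the remaining rectangle in $(t,w)$, with $w=w_3$, Eq.~(\ref{invert}) and the definition of $A$ give
\begin{gather}
-1.6<A<0,\qquad11<A-G<14,\qquad13<P<16,\qquad5<Q<5.8,\nonumber\\
0.6<\partial_tA<0.7,\qquad1.9<\partial_tG<2.4,\qquad0<\partial_tP<1.7,\\
51<\partial_wA<53,\qquad173<\partial_wG=2\,\partial_wP<180 .\nonumber
\end{gather}
In particular $P<Z$ and $Q>0$. Write the sum rules as $F_1\equiv(G-A)^2-2(m_\beta^2-A^2)=0$ and $F_2\equiv PQ^2-m_1m_2m_3=0$. Using $\partial_wm_\beta^2>2488$ and $m_2m_3>430$, we obtain
\be
|\partial_tF_1|<61,\quad\partial_wF_1<-4900,\quad\partial_tF_2<-350,\quad|\partial_wF_2|<3100 .
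\ee
Suppose two solutions differ by $(\Delta t,\Delta w)$. The mean value theorem gives $4900|\Delta w|\le61|\Delta t|$ and $350|\Delta t|\le3100|\Delta w|$. These force $\Delta t=\Delta w=0$.

\end{document}
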